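\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sour}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\khom}{{k\text{-}\mathrm{hom}}}
\newcommand{\toto}{\rightrightarrows}

\begin{document}

\title{\bfseries A direct proof of the Van Est isomorphism\\ for homogeneous cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
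\maketitle

\begin{abstract}
A theorem of Cabrera and Drummond compares the $k$-homogeneous cochains of a VB-groupoid with those of its VB-algebroid. We give a self-contained proof. It does not invoke the Van Est theorem for Lie groupoids, and it uses neither a double complex nor a vanishing theorem for fiberwise de Rham cohomology. The main step shows that a smooth family of singular cycles in the source fibers bounds a smooth family of chains. Integration over such chains inverts the Van Est map, up to an explicit homotopy, in the whole range of degrees of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Differentiating a smooth cochain on a Lie group at the identity gives a cochain on its Lie algebra. Van Est \cite{vE} showed that this identifies the two cohomologies in low degrees when the group is sufficiently connected. For a Lie groupoid $\G$ with Lie algebroid $\g$, Weinstein and Xu \cite{WX} defined the corresponding map
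\[
\VE: C^p(\G)\longrightarrow \CE^p(\g).
\]
Crainic \cite{Cr} proved that, if the source fibers are $p_0$-connected, it induces an isomorphism for $p\le p_0$ and an injection for $p=p_0+1$. Cabrera and Drummond \cite[Theorem 2.14]{CD} obtained the same conclusion for the $k$-homogeneous cochains of a VB-groupoid, by splitting them off as a direct summand and applying Crainic's theorem.

The difficulty of their result thus lies in Crainic's theorem, whose usual proof has three parts. One first builds a double complex that receives both cochain complexes. One then proves that the fiberwise de Rham cohomology of a submersion with $p_0$-connected fibers vanishes in degrees $1,\dots,p_0$. Finally, one identifies the resulting zig-zag with $\VE$, by computation or by the Perturbation Lemma \cite{LBM,MS}. The second part is delicate because the submersion need not be locally trivial. In \cite{Cr} it rests on a sheaf-theoretic criterion of Bernstein and Lunts. Meinrenken \cite{Me} recently gave an elementary argument, following Buchdahl \cite{Bu}, which uses fiberwise good covers, Poincar\'e duality and the successive correction of primitives along an exhaustion. For another approach, which extends to higher Lie groupoids, see Cabrera and del Hoyo \cite{CdH}.

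In this paper we prove the theorem of Cabrera and Drummond without these three parts, by writing down an inverse of $\VE$.

The idea is visible for a Lie group $G$. View $\omega\in\Lambda^p\g^*$ as a right-invariant form. One would like to define
\[
I\omega(g_1,\dots,g_p)=\int_{c(g_1,\dots,g_p)}\omega ,
\]
where $c(g_1,\dots,g_p)$ is a simplex with vertices $g_1\cdots g_p,\ \dots,\ g_p,\ 1$, chosen smoothly and compatibly with faces. Already for $p=1$, such a choice would contract $G$. The obstruction disappears if $c$ is allowed to be a \emph{chain with real coefficients}. On the circle, for instance, neither of the two arcs from $g$ to $1$ depends continuously on $g$, but a combination of them, weighted by a cutoff function of $g$, is smooth. In general, the chains with a given boundary form an affine space, so local choices can be averaged by a partition of unity.

For groupoids, local choices exist because a chain is compact, and so can be pushed from one source fiber into the nearby ones (Lemma \ref{fill}). A primitive of a form, by contrast, has to be defined on an entire fiber. This is why chains need no exhaustion argument. Once the chains are chosen, Stokes' theorem makes $I$ a chain map. A leading-order computation shows that it is a right inverse of differentiation, and a short recursion shows that it is a left inverse up to homotopy.

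Several ingredients are classical. Integration over simplices was used for symmetric spaces by Dupont \cite{Du} and for Lie groups by Houard \cite{Ho}. The closest results for groupoids are the right inverses of $\VE$ in \cite{CMS,MS}, which for a general groupoid produce only germs of cochains along the units. Our differentiation map and small simplices are equivariant versions of those used by Connes and Moscovici \cite{CM} for Alexander--Spanier cochains, and rely on the center of mass \cite{GK}; see also \cite{La} for this view of $\VE$. The recursion is the method of acyclic models \cite{EM}. Patching over the base is also a step in \cite{Me}. Lemmas \ref{proj} and \ref{fibers}, which deal with the linear structure, come from \cite{CD} and are reproved here. What we add is the use of smooth families of real chains to make integration global under the connectivity hypothesis alone.

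\paragraph{Outline of the paper.}
\begin{itemize}
\item Section \ref{sec:cochains} describes the complexes and the Van Est map in terms of source fibers.
\item Section \ref{sec:int} constructs the families of chains, the integration map and the homotopy.
\item Section \ref{sec:main} contains the main theorem.
\end{itemize}
The Appendix checks that our differentiation map agrees with the usual formula for $\VE$ and respects products.

\section{Homogeneous cochains and the Van Est map}\label{sec:cochains}

Manifolds are second countable and, as in \cite{Cr}, Hausdorff. Besides elementary differential topology, we use three textbook facts.
\begin{itemize}
\item The reduced real homology of an $n$-connected space vanishes in degrees $\le n$ (Hurewicz).
\item Smooth singular chains compute the singular homology of a manifold \cite[Theorem 18.7]{Lee}.
\item For a cosimplicial vector space, the inclusion of the normalized cochains is a quasi-isomorphism (the dual of \cite[Theorem 8.3.8]{We}).
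\end{itemize}

\subsection{Groupoid and algebroid cochains}

Let $\G\toto M$ be a Lie groupoid with source $\sour$ and target $\tar$. We write $L_m=\sour^{-1}(m)$, so that its Lie algebroid has fibers $\g_m=T_{1_m}L_m$. Let $B_p\G$ be the manifold of composable $p$-tuples and $A^p(\G)=C^\infty(B_p\G)$. The \emph{normalized} cochains $C^p(\G)\subset A^p(\G)$ are those that vanish when one argument is a unit. Their cohomology is $H^\bullet(\G)$.

We describe simplices by their vertices. The groupoid acts by simultaneous right translation on
\[
E_p\G=\{a=(a_0,\dots,a_p)\in\G^{p+1}:\ \sour(a_0)=\dots=\sour(a_p)\}.
\]
The \emph{diagonal} of $E_p\G$ is the set where $a_0=\dots=a_p$, and $\partial_i a$ denotes $a$ with $a_i$ omitted. The formula
\[
F(a_0,\dots,a_p)=f(a_0a_1^{-1},\dots,a_{p-1}a_p^{-1}),\qquad\text{or } F=f\circ\tar\ \text{ if }p=0,
\]
identifies $A^p(\G)$ with the invariant smooth functions on $E_p\G$. The differential and the cup product become
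\[
\delta F(a)=\sum_i(-1)^iF(\partial_ia),\qquad
(F\star F')(a)=F(a_0,\dots,a_p)\,F'(a_p,\dots,a_{p+p'}).
\]
A cochain is normalized when it vanishes as soon as two consecutive vertices agree.

Likewise, right translation identifies $\CE^p(\g)=\Gamma(\Lambda^p\g^*)$ with the invariant smooth families of $p$-forms on the fibers $L_m$. The Chevalley--Eilenberg differential becomes the de Rham differential $d$ of the fibers.

\subsection{The Van Est map}

For $u\in\Gamma(\g)$ and $f\in C^p(\G)$, let $R_uf\in C^{p-1}(\G)$ be the derivative of $f$ in its first argument, at the unit, along the right-invariant vector field $\overrightarrow u$. The Van Est map is
\begin{equation}\label{VE}
\VE(f)(u_1,\dots,u_p)=(-1)^p\sum_{\sigma\in S_p}\sgn(\sigma)\,R_{u_{\sigma(p)}}\cdots R_{u_{\sigma(1)}}f .
\end{equation}
This is the formula of \cite{CD} multiplied by $(-1)^{p(p+1)/2}$. The factor does not affect kernels or images. With it, $\VE$ respects differentials and products exactly, and not only up to sign.

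We shall use a version of $\VE$ defined on a single manifold $L$. For $F\in C^\infty(L^{p+1})$, define $DF\in\Omega^p(L)$ by
\begin{equation}\label{D}
DF(X_1,\dots,X_p)=(-1)^p\sum_{\sigma\in S_p}\sgn(\sigma)\,\big(X_{\sigma(1)}^{[0]}\cdots X_{\sigma(p)}^{[p-1]}F\big)(b,\dots,b),
\end{equation}
where $X_i\in T_bL$ and $X^{[j]}$ differentiates the variable $a_j$.

\begin{lemma}\label{chain}
The map $D$ commutes with pull-back by smooth maps, and $D\delta=dD$.
\end{lemma}

\begin{proof}
No variable is differentiated twice in \eqref{D}, so the first claim is the chain rule. At a given point, both sides of the second depend linearly on a finite jet of $F$. We may therefore take $F=f_0(a_0)\cdots f_p(a_p)$, for which
\[
DF=(-1)^pf_p\,df_0\wedge\dots\wedge df_{p-1}.
\]
The $i$-th term of $\delta F$ is independent of $a_i$, so $D$ kills it unless $i=p+1$. Hence $D\delta F=df_0\wedge\dots\wedge df_p=dDF$.
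\end{proof}

Applied on each source fiber, $D$ gives a chain map $A^\bullet(\G)\to\CE^\bullet(\g)$, which is natural for morphisms of Lie groupoids.

\begin{lemma}\label{compare}
For normalized cochains, $Df=\VE(f)$ and $\VE(f\star f')=\VE(f)\wedge\VE(f')$.
\end{lemma}

The proof is a short computation, given in the Appendix.

\subsection{Homogeneous cochains}

\begin{definition}
A \emph{VB-groupoid} over $\G\toto M$ is a Lie groupoid $\V\toto E$ with a groupoid morphism $\pi:\V\to\G$ such that $\V\to\G$ and $E\to M$ are vector bundles and the scalar multiplications $h_\lambda$, $\lambda\geq0$, are groupoid morphisms.
\end{definition}

The maps $h_\lambda$ act on $B_p\V$ and, through $\Lie(h_\lambda)$, on the Lie algebroid $\vv$ of $\V$. Fix an integer $k\ge0$. A cochain $f$ on $\V$ or on $\vv$ is \emph{$k$-homogeneous} if $h_\lambda^*f=\lambda^kf$ for all $\lambda\ge0$. This defines the subcomplexes
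\[
C^\bullet_\khom(\V)\subset A^\bullet_\khom(\V)\qquad\text{and}\qquad \CE^\bullet_\khom(\vv).
\]
The first and the last have cohomologies $H^\bullet_\khom(\V)$ and $H^\bullet_\khom(\vv)$. Since $\pi h_\lambda=\pi$, the products $f\star\pi^*f'$ and $\alpha\wedge\Lie(\pi)^*\beta$ make these into right modules over $H^\bullet(\G)$ and $H^\bullet(\g)$, respectively.

\begin{lemma}\label{proj}
On $A^\bullet(\V)$ and on $\CE^\bullet(\vv)$, the operator
\[
P=\frac1{k!}\frac{d^k}{d\lambda^k}\Big|_{\lambda=0}h_\lambda^*
\]
is a projection onto the $k$-homogeneous cochains. It commutes with $\delta$, $d$ and $D$.
\end{lemma}

\begin{proof}
Differentiating $h_\mu^*h_\lambda^*=h_{\lambda\mu}^*$ in $\lambda$ gives $h_\mu^*P=\mu^kP$, and $P$ clearly fixes $k$-homogeneous cochains. The operators $\delta,d,D$ commute with $h_\lambda^*$ by naturality. They commute with $d/d\lambda$ because they are made of pull-backs and derivatives in the other variables.
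\end{proof}

\begin{lemma}\label{fibers}
Each source fiber of $\V$ is homotopy equivalent to a source fiber of $\G$.
\end{lemma}

\begin{proof}
Differentiating $\sour_\V(\lambda\xi)=\lambda\,\sour_\V(\xi)$ at $\lambda=0$ shows that $\sour_\V:\V_g\to E_{\sour(g)}$ is linear. The derivative of the submersion $\sour_\V$ at $0_g$ is the direct sum of this map and $T_g\sour$, so this map is onto. Hence, for $e\in E_m$, the projection $\sour_\V^{-1}(e)\to L_m$ is an affine bundle.
\end{proof}

\section{Integration over families of chains}\label{sec:int}

In this section $\G\toto M$ is any Lie groupoid, and we fix an embedding $\G\subset\R^N$. Chains are smooth singular chains with real coefficients. The boundary of a $0$-chain is the sum of its coefficients, so that homology is reduced. We call $\G$ \emph{source $n$-acyclic} if $\widetilde H_q(L_m;\R)=0$ for all $m\in M$ and $q\le n$.

\subsection{Filling families of cycles}

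\begin{definition}
Let $X$ be a manifold and $\mu:X\to M$ a smooth map. A \emph{smooth family of $q$-chains} over $X$ assigns to each $x\in X$ a $q$-chain $c(x)$ in $L_{\mu(x)}$, in such a way that locally on $X$ it is a finite sum
\[
c(x)=\sum_j\varphi_j(x)\,\sigma_j(x).
\]
Here the $\varphi_j$ are smooth functions, the $\sigma_j(x):\Delta^q\to L_{\mu(x)}$ are simplices, and the maps $(x,t)\mapsto\sigma_j(x)(t)\in\G$ are smooth.
\end{definition}

Smooth families are preserved by boundaries, smooth changes of parameter, right translation by smoothly varying arrows, and locally finite sums with smooth coefficients. Integrating a smooth family of forms over one gives a smooth function.

\begin{lemma}\label{fill}
Suppose that $\widetilde H_q(L_m;\R)=0$ for all $m$. If $z$ is a smooth family of $q$-chains over $X$ with $\partial z=0$, then $z=\partial w$ for a smooth family $w$. If a solution is already given near a closed set $Y\subset X$, then $w$ can be chosen to agree with it near $Y$.
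\end{lemma}

\begin{proof}
It suffices to find $w$ near each point $x_0\in X$. Indeed, the equation $\partial w(x)=z(x)$ is preserved when local solutions are averaged by a partition of unity on $X$. For the last claim, use a cover in which only the domain of the given solution meets $Y$.

We first thicken the fibers to open subsets of $\R^N$. On the bundle of pairs $(g,y)\in\G\times\R^N$ with $y\perp T_gL_{\sour(g)}$, consider the map $(g,y)\mapsto(\sour(g),g+y)$. It embeds the zero section and has invertible derivative there. As in the tubular neighborhood theorem, it maps a neighborhood of the zero section diffeomorphically onto an open set $O\subset M\times\R^N$. Its inverse gives retractions
\[
r_m:O_m=\{y:(m,y)\in O\}\longrightarrow L_m ,
\]
jointly smooth on $O$.

Write $z(x)=\sum_j\varphi_j(x)\sigma_j(x)$ near $x_0$, and let $\tau$ range over the $\sigma_j$ and their faces. These are finitely many families, and two of them that differ at $x_0$ also differ nearby. For $x$ near $x_0$, the rule $\tau(x)\mapsto\tau(x_0)$ therefore defines a linear map $\rho_x$ on the span of the $\tau(x)$, which commutes with $\partial$. Let $\Pi_x\tau(x)$ be the prism chain of the straight-line homotopy in $\R^N$ from $\rho_x\tau(x)$ to $\tau(x)$. The prism formula $\partial\Pi_x+\Pi_x\partial=1-\rho_x$ gives
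\[
z(x)=\partial\Pi_xz(x)+\rho_xz(x).
\]

Now $\rho_xz(x)=\sum_j\varphi_j(x)\sigma_j(x_0)$ varies smoothly in a fixed finite-dimensional space, namely that of the cycles in the span of the $\sigma_j(x_0)$. By hypothesis, this space has a basis $\partial w_1,\dots,\partial w_s$, where the $w_l$ are chains in $L_{\mu(x_0)}$. Thus $\rho_xz(x)=\sum_l\psi_l(x)\,\partial w_l$ with $\psi_l$ smooth, and $z(x)$ is the boundary of the chain
\[
\sum_j\varphi_j(x)\,\Pi_x\sigma_j(x)+\sum_l\psi_l(x)\,w_l
\]
in $\R^N$. At $x=x_0$, all the simplices appearing here lie in $L_{\mu(x_0)}$. By compactness they lie in $O_{\mu(x)}$ for $x$ near $x_0$. Applying $r_{\mu(x)}$, which fixes $z(x)$, gives $w(x)$.
\end{proof}

\subsection{Simplices near the diagonal}

\begin{lemma}\label{small}
There are smooth families of $p$-simplices $\gamma_p(a)$ in $L_{\sour(a_0)}$, defined for $a$ near the diagonal of $E_p\G$, with $\gamma_0(a_0)=a_0$ and the following properties near the diagonal:
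\begin{enumerate}
\item[(i)] $\partial\gamma_p(a)=\sum_i(-1)^i\gamma_{p-1}(\partial_ia)$ for $p\geq1$;
\item[(ii)] $\gamma_p(a)=\gamma_p(aa_p^{-1})\,a_p$;
\item[(iii)] $D\big(a\mapsto\int_{\gamma_p(a)}\omega\big)=\omega$ for every $p$-form $\omega$ on a source fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(g)$ be the orthogonal projection of $g-1_{\sour(g)}\in\R^N$ onto $\g_{\sour(g)}$. For $b',b$ in one source fiber $L$, let $v(b',b)\in T_bL$ be the right translate of $\ell(b'b^{-1})$ by $b$. Then $v$ is equivariant under right translation, and $v(b',b)=b'-b+O(|b'-b|^2)$ in any chart of $L$. For $t\in\Delta^p$, consider the center of mass equation
\begin{equation}\label{center}
\sum_{i=0}^p t_i\,v(a_i,b)=0 .
\end{equation}
On the diagonal, $b=a_0$ is a solution, and there the derivative of the left side in $b$ is $-\mathrm{id}$. By the implicit function theorem and the compactness of $\Delta^p$, this solution extends to a smooth solution $b=\gamma_p(a)(t)$, unique for $a$ near the diagonal. Setting $t_i=0$ in \eqref{center} gives the equation for $\partial_ia$, and \eqref{center} is invariant under right translation. Uniqueness then gives (i) and (ii).

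For (iii), fix $a_p$ and take it as the origin of a chart. Linearizing \eqref{center} gives $\gamma_p(a)(t)=\sum_it_ia_i+O(|a|^2)$, and the $t$-derivatives of the remainder are also $O(|a|^2)$. Hence, up to $O(|a|^{p+1})$,
\[
\int_{\gamma_p(a)}\omega=\frac1{p!}\,\omega_0(a_1-a_0,\dots,a_p-a_0)=\frac{(-1)^p}{p!}\,\omega_0(a_0,\dots,a_{p-1}).
\]
Formula \eqref{D} takes $p$ derivatives at $a=0$, none of them in $a_p$, and so returns $\omega_0$.
\end{proof}

\subsection{The integration map and the homotopy}

\begin{proposition}\label{chains}
If $\G$ is source $n$-acyclic, there are smooth families of $p$-chains $c_p$ over $E_p\G$, for $0\le p\le n+1$, which agree with $\gamma_p$ near the diagonal and satisfy
\[
c_0(a_0)=a_0,\qquad \partial c_p(a)=\sum_i(-1)^ic_{p-1}(\partial_ia)\quad(p\ge1),\qquad c_p(ag)=c_p(a)\,g .
\]
\end{proposition}

\begin{proof}
Given $c_0,\dots,c_{p-1}$, put $z(a)=\sum_i(-1)^ic_{p-1}(\partial_ia)$. This family is equivariant, and $\partial z=0$ because the terms cancel in pairs. By Lemma \ref{small}(i), $z=\partial\gamma_p$ near the diagonal. Let $X\cong B_p\G$ be the submanifold of $E_p\G$ where $a_p$ is a unit, and let $Y$ be its intersection with the diagonal. Lemma \ref{fill} gives a family $w$ over $X$ with $\partial w=z$ and $w=\gamma_p$ near $Y$. Set
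\[
c_p(a)=w(aa_p^{-1})\,a_p .
\]
This family is equivariant and has boundary $z$. It equals $\gamma_p$ near the diagonal by Lemma \ref{small}(ii).
\end{proof}

\begin{proposition}\label{inverse}
If $\G$ is source $n$-acyclic, there are linear maps $I:\CE^p(\g)\to A^p(\G)$ for $p\le n+1$ and $K:A^p(\G)\to A^{p-1}(\G)$ for $p\le n+2$ such that
\begin{align}
\delta I&=Id &&\text{in degrees}\le n,\label{e1}\\
DI&=1 &&\text{in degrees}\le n+1,\label{e2}\\
1-ID&=\delta K+K\delta &&\text{in degrees}\le n+1.\label{e3}
\end{align}
\end{proposition}

\begin{proof}
We first work on one source fiber $L$, with arbitrary forms on $L$ and arbitrary smooth functions on $L^{p+1}$. Define
\[
I\omega(a)=\int_{c_p(a)}\omega .
\]
Then \eqref{e1} is Stokes' theorem and \eqref{e2} is Lemma \ref{small}(iii).

For $F\in C^\infty(L^{p+2})$ and $b\in L$, write $F_b=F(b,\cdot)\in C^\infty(L^{p+1})$. Starting from $K_0=0$, define recursively, for $0\le p\le n+1$,
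\[
Q_p=1-ID-\delta K_p\ \text{ on }C^\infty(L^{p+1}),\qquad
(K_{p+1}F)(a_0,\dots,a_p)=(Q_pF_{a_0})(a_0,\dots,a_p).
\]
Equation \eqref{e3} says that $K_{p+1}\delta=Q_p$. For $p=0$ both sides vanish, since $ID=1$ in degree zero. For $p\ge1$, Lemma \ref{chain}, equation \eqref{e1} and the induction hypothesis give
\[
Q_p\,\delta=\delta(1-ID-K_p\delta)=\delta(1-ID-Q_{p-1})=\delta\delta K_{p-1}=0 .
\]
For $F\in C^\infty(L^{p+1})$ we have $(\delta F)_b=F-\delta(F_b)$. Hence $Q_p\big((\delta F)_b\big)=Q_pF$ for every $b$, and so $K_{p+1}\delta F=Q_pF$.

Now let $L$ vary. The operations $I$, $D$, $\delta$ and the substitution $b=a_0$ commute with right translations. They also preserve joint smoothness in the variables, in the fiber and in any additional parameters, such as $b$. By induction the same is true of $K$. Thus $I$ and $K$ act on smooth invariant families, that is, on $\CE^\bullet(\g)$ and $A^\bullet(\G)$.
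\end{proof}

\section{Van Est theorem for homogeneous cochains}\label{sec:main}

\begin{theorem}[Cabrera--Drummond]\label{main}
Let $\V\toto E$ be a VB-groupoid over $\G\toto M$, let $\vv$ and $\g$ be their Lie algebroids, and let $k\ge0$. The Van Est map induces a homomorphism of right modules
\[
\VE_\khom:H^\bullet_\khom(\V)\longrightarrow H^\bullet_\khom(\vv)
\]
over the algebra homomorphism $\VE:H^\bullet(\G)\to H^\bullet(\g)$. If the source fibers of $\G$ are $p_0$-connected, or merely if $\G$ is source $p_0$-acyclic, then $\VE_\khom$ is bijective in degrees $p\le p_0$ and injective in degree $p_0+1$.
\end{theorem}

\begin{proof}
By Lemmas \ref{chain} and \ref{compare}, $\VE$ is a natural morphism of differential graded algebras. Naturality for $h_\lambda$ shows that it preserves $k$-homogeneity. Naturality for $\pi$ gives
\[
\VE(f\star\pi^*f')=\VE(f)\wedge\Lie(\pi)^*\VE(f'),
\]
which proves the first statement.

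The $k$-homogeneous functions on $B_\bullet\V$ form a cosimplicial vector space, so the inclusion $C^\bullet_\khom(\V)\subset A^\bullet_\khom(\V)$ is a quasi-isomorphism. It therefore suffices to prove the second statement for $D:A^\bullet_\khom(\V)\to\CE^\bullet_\khom(\vv)$.

By Lemma \ref{fibers}, $\V$ is source $p_0$-acyclic. Take $I$ and $K$ from Proposition \ref{inverse}, applied to $\V$ with $n=p_0$. Composing \eqref{e1}--\eqref{e3} with $P$ on the left and using Lemma \ref{proj}, we see that the same identities hold on $k$-homogeneous cochains, with $PI$ and $PK$ in place of $I$ and $K$.

If $\omega\in\CE^p_\khom(\vv)$ is closed and $p\le p_0$, then $PI\omega$ is a $k$-homogeneous cocycle and $D(PI\omega)=\omega$. This proves surjectivity. If $f\in A^p_\khom(\V)$ is a cocycle with $p\le p_0+1$, and $Df=d\beta$ with $\beta$ $k$-homogeneous, then
\[
f=PI\,d\beta+\delta PKf=\delta\,(PI\beta+PKf).
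\]
This proves injectivity.
\end{proof}

\begin{remark}
The vanishing theorem on which the usual proof depends is now a consequence. Let $Z\to B$ be a surjective submersion with $n$-connected fibers, and take $\V=\G=Z\times_BZ$ and $k=0$. Then $\CE^\bullet(\g)$ is the fiberwise de Rham complex, and $H^p(\G)=0$ for $p>0$ by local sections and a partition of unity \cite[Lemma 1]{Cr}. So the fiberwise de Rham cohomology vanishes in degrees $1,\dots,n$, as in \cite[Proposition 2.2]{Me}.
\end{remark}

\appendix

\section{Formulas for the Van Est map}

\begin{proof}[Proof of Lemma \ref{compare}]
In terms of vertices,
\[
R_uF(a_1,\dots,a_p)=\big(\overrightarrow u^{[0]}F\big)(a_1,a_1,\dots,a_p).
\]
In particular $R_u$ preserves normalized cochains. Let $F$ be normalized and put $F_j=\overrightarrow{u_1}^{[0]}\cdots\overrightarrow{u_j}^{[j-1]}F$. We claim that
\[
R_{u_j}\cdots R_{u_1}F(a_j,\dots,a_p)=F_j(a_j,\dots,a_j,a_{j+1},\dots,a_p).
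\]
To pass from $j$ to $j+1$, we differentiate the first $j+1$ variables of $F_j$ together, at a point where all of them equal $a_{j+1}$. The function $F_j$ vanishes identically on $\{a_j=a_{j+1}\}$, since neither of these two variables has been differentiated. So the derivatives in $a_0,\dots,a_{j-1}$ contribute nothing, and the claim follows. For $j=p$, it identifies \eqref{VE} with \eqref{D}.

Let $f$ and $f'$ be normalized, of degrees $p$ and $p'$. If $p\ge1$, then $R_u(f\star f')=(R_uf)\star f'$. If $p=0$ and $p'\geq1$, then $R_u(f\star f')=f\star R_uf'$, because $f'$ vanishes on $\{a_0=a_1\}$. Hence
\[
R_{u_{p+p'}}\cdots R_{u_1}(f\star f')=(R_{u_p}\cdots R_{u_1}f)\,(R_{u_{p+p'}}\cdots R_{u_{p+1}}f').
\]
Summing over permutations with signs gives $\VE(f\star f')=\VE(f)\wedge\VE(f')$.
\end{proof}

\end{document}
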